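\documentclass[aps,prl,twocolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Selecting synchrony by the coupling phase in delay-coupled networks:\\
from local stability to global attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tuned coupling phase makes a prescribed synchronous state of delay-coupled
Stuart-Landau oscillators linearly stable. We determine when this state is
also reached from distant initial data. For undirected and circulant networks
without shear we obtain the exact threshold, for every size, coupling strength,
and delay. Below the second oscillation threshold of the rest state, an open
dense set of histories converges to the prescribed state and all others decay
to zero. Above it, a competing rotating wave exists. An explicit sufficient
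condition covers arbitrary shear and all strongly connected networks with
constant row sum. We also give in closed form the exact window of coupling
phases in which local stability holds regardless of topology and delay.
\end{abstract}

\maketitle

Networks with delayed interactions typically support many coexisting rhythms,
and a control scheme has to single out one of them. Using the master stability
function \cite{PEC98}, Choe, Dahms, H\"ovel, and Sch\"oll \cite{CHO10} showed
that one particular value of the coupling phase renders an in-phase, cluster,
or splay state of Stuart-Landau oscillators linearly stable for all coupling
strengths and delays. Their approach has been extended to adaptive tuning
\cite{SEL12}, distributed delays \cite{KYR14}, and heterogeneous degrees
\cite{BAR26}, but convergence from distant initial data is not proved in these
works. Such proofs are available for instantaneous coupling, either for phases
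confined to a sector \cite{MIL25,CHE26} or for strong coupling \cite{PAN20}.
The closest result is due to Pouradier Duteil, Poyato, and Reynolds
\cite{POU26}: without delay and shear, a balanced network synchronizes from all
initial data if the gain is below its algebraic connectivity.

In this Letter, we treat the global problem for arbitrary delay. We first
replace the single stabilizing phase of Ref.~\cite{CHO10} by a necessary and
sufficient window, Eq.~\eqref{window}. We then derive our main result, the
threshold \eqref{critical} up to which the tuned state attracts every solution
that does not die out, and we prove that it is sharp. A bound for arbitrary
shear, Eq.~\eqref{shear}, completes the analysis. Local and global control
do differ: at the parameters used in Ref.~\cite{CHO10} to illustrate
switching, we show that all four patterns of a ring of identical oscillators
remain stable at each tuned phase.

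We consider $N\ge2$ supercritical oscillators,
\begin{align}
\dot z_j={}&[\lambda+i\omega-(1+i\gamma)|z_j|^2]z_j\nonumber\\
&+Ke^{i\beta}\sum_n a_{jn}[z_n(t-\tau)-z_j(t)],
\label{model}
\end{align}
with $K,\tau>0$ and shear $\gamma$. Throughout, the weights $a_{jn}\ge0$ define
a strongly connected network with constant row sum $\mu$. We set $\kappa=\mu K$
and $P=(p_{jn})=(a_{jn}/\mu)$.

The target is a solution $z_j=re^{i(\Omega t+j\Delta)}$ with $r>0$. Here
$\Delta=0$ for a general network. For the unidirectional ring, $p_{j,j+1}=1$,
any $\Delta=2\pi m/N$ is allowed, which includes cluster and splay states. With
$\Phi=\beta-\Omega\tau+\Delta$, amplitude and frequency obey
\begin{equation}
(1+i\gamma)r^2=\lambda+i(\omega-\Omega)+\kappa(e^{i\Phi}-e^{i\beta}).
\label{target}
\end{equation}
The tuning of Ref.~\cite{CHO10} is $\Phi=0$, for which
$r^2=\lambda+\kappa(1-\cos\beta)$. The substitution
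$z_j=\sqrt\kappa\,e^{i(\Omega t+j\Delta)}w_j(\kappa t)$ gives, in all cases,
\begin{equation}
\dot w+e^{i\Phi}Dw=(1+i\gamma)(\rho-|w|^2)w,
\label{scaled}
\end{equation}
where the nonlinearity acts componentwise and
\begin{equation*}
\rho=r^2/\kappa,\quad T=\kappa\tau,\quad Dw=w(t)-Pw(t-T).
\end{equation*}
Initial histories lie in $C([-T,0],\mathbb C^N)$. The target is now the circle
of equilibria $\sqrt\rho\,e^{i\theta}\one$, with $\one=(1,\dots,1)$.

We begin with local stability, and show that the target is exponentially
orbitally stable \emph{for all networks and all delays if and only if}
\begin{equation}
(1+\gamma^2)\sin^2\Phi\le\rho\,(\cos\Phi+\gamma\sin\Phi).
\label{window}
\end{equation}
Here $\rho$, $\gamma$, and $\Phi$ are held fixed while $P$ and $T$ vary. The
limit $\rho\to\infty$ gives the criterion of Earl and Strogatz for phase
oscillators \cite{EAR03}. Necessity comes from a long-wave instability of
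Eckhaus type, familiar from long delays and long rings \cite{WOL06}. The point
here is that no other instability can precede it, whatever the shear.

Write $c=\cos\Phi$, $b=c+\gamma\sin\Phi$, and
$\Gamma=(1+\gamma^2)\sin^2\Phi=1+b^2-2bc$. We linearize Eq.~\eqref{scaled} in
amplitudes and phases as in Ref.~\cite{CHO10} and bring $P$ to triangular form.
The Floquet exponents $\Lambda$ are then the zeros of
\begin{equation}
\chi=\Lambda^2+2(\rho+cs)\Lambda+s^2+2\rho bs,
\label{char}
\end{equation}
where $s=1-\nu e^{-\Lambda T}$ and $\nu$ runs over the eigenvalues of $P$.

Assume Eq.~\eqref{window} and $\Re\Lambda\ge0$, so that $|s|^2\le2\Re s$. We
claim that $\chi\ne0$ if $s\neq0$. If $\sin\Phi=0$, then $b=c=1$ and
$\chi=(\Lambda+s)(\Lambda+s+2\rho)\ne0$. Otherwise $b>0$, and
$h=\Gamma/b=b+1/b-2c$ lies in $(0,\rho]$. Put $\tilde s=s/(2\rho)$,
$x=\Re\tilde s>0$, and $y=|\tilde s|^2$, so that $x^2\le y\le x/h$. In the
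variable $X=\Lambda/(2\rho)$, Eq.~\eqref{char} is proportional to
$X^2+a_1X+a_0$, with $a_1=1+2c\tilde s$ and $a_0=\tilde s^2+b\tilde s$. By the
complex Hurwitz criterion \cite{FRA46}, both roots have negative real part if
$\Re a_1>0$ and $Y=\Re a_1\Re(a_1\bar a_0)-(\Im a_0)^2>0$. The first condition
follows from $x\le1/h$ and $h\ge2-2c$. The quantity
\begin{align*}
Y(y)={}&(1+2cx)[2x^2-y+bx+2cy(x+b)]\\
&-(y-x^2)(2x+b)^2
\end{align*}
is affine in $y$, and it is positive at both ends of the interval:
\begin{align*}
Y(x^2)={}&x(x+b)(1+2cx)^2,\\
Y(x/h)={}&\frac{x^2}{h}\Big[\frac{(1-b^2)^2}{b}+4x(b-c)^2\Big]\\
&+x^2(1+4cx+4x^2).
\end{align*}
This proves the claim. For $s=0$, a zero of $\chi$ requires $\Lambda=0$ and
hence $\nu=1$. This eigenvalue of $P$ is simple, and so is the zero, since
$\chi=2\rho(1+bT)\Lambda+O(\Lambda^2)$. A simple zero exponent, with all others
in the open left half-plane, implies exponential orbital stability with
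asymptotic phase \cite{HAL93}.

Conversely, let $\eta=(\rho b-\Gamma)/(2\rho)<0$ and fix any $T$. If $1+bT<0$,
then for $\nu=1$ the function $\chi$ is negative at small $\Lambda>0$ and
positive at large $\Lambda$, so it has a positive zero. Otherwise, take a long
ring and $\nu=e^{iq}$, $q=2\pi/N$. With $s=1-e^{-\theta}$, Eq.~\eqref{char} has
the branch of zeros $\Lambda=-b\theta+\eta\theta^2+O(\theta^3)$, and $\theta$
is determined by $iq=T\Lambda-\theta$. For $1+bT>0$ this yields
\begin{equation*}
\Re\Lambda=-\eta q^2/(1+bT)^3+O(q^3)>0.
\end{equation*}
For $1+bT=0$ it yields $T\Lambda\sim\pm\sqrt{iq/(T\eta)}$, and one sign is
unstable. Thus, when Eq.~\eqref{window} fails, the target is unstable on all
sufficiently long rings.

We now turn to the global dynamics. We call the target \emph{selected} if it is
stable and the following two properties hold.

(a) Every solution converges exponentially, either to a point of the target
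circle or to $0$.

(b) The set $Z$ of histories with limit $0$ is closed, and it meets every real
line through a target history in a discrete set.

In particular, the basin of a selected target is open and dense, and no other
periodic, quasiperiodic, or chaotic state exists, not even an unstable one.

Let $(\pi_j)$ be the positive left eigenvector of $P$ with $\sum_j\pi_j=1$, and
put $\langle u,v\rangle=\sum_j\pi_ju_j\bar v_j$. In this scalar product
$\|P\|\le1$, and $P$ preserves both $\mathbb C\one$ and $\one^\perp$. We write
$v_\perp$ for the component of $v$ in $\one^\perp$. Since
\begin{equation*}
\Re\langle v-Pv,v\rangle=\tfrac12\sum_{j,n}\pi_jp_{jn}|v_j-v_n|^2,
\end{equation*}
the minimum $g$ of this form over unit vectors $v\perp\one$ satisfies
$0<g\le2$. If $P$ is normal for this scalar product, as it is for all
undirected and all circulant networks, let $\Sigma$ be its spectrum on
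$\one^\perp$. Otherwise let $\Sigma$ be the numerical range
$\{\langle Pv,v\rangle:v\perp\one,\ \|v\|=1\}$. In both cases $1\notin\Sigma$.
We call $\rho>0$ \emph{critical} if
\begin{equation}
i\xi+1-\rho=\nu e^{-i\xi T}
\label{critical}
\end{equation}
holds for some real $\xi$ and some $\nu\in\Sigma\cup\{1\}$. Let $\rho_*$ be the
infimum of the critical values. For normal $P$ there are finitely many of them,
because $\xi$ solves an analytic equation in $[-1,1]$. In that case $\rho_*$ is
the point where a second mode of the rest state $w=0$ reaches the imaginary
axis; the first one does so at $\rho=0$.

Our main result reads as follows. \emph{Let $\gamma=\Phi=0$. For every network
and every delay, the target is selected if $0<\rho<\rho_*$, and it remains
selected under small changes of $\rho$, $\gamma$, and $\Phi$. If $P$ is normal,
the threshold is sharp: for every noncritical $\rho>\rho_*$ there is a second
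rotating wave, so that} (a) \emph{fails.}

The proof rests on a frequency condition. It uses multipliers of the type
introduced by Popov, O'Shea, and Zames and Falb \cite{ZAM68}, in the spirit of
the frequency-domain theory of multistable systems \cite{YAK04}. Write
Eq.~\eqref{scaled} as $(B-\rho)w+|w|^2w=0$ and define a multiplier $M$ by
\begin{equation*}
B=\frac{\partial_t+e^{i\Phi}D}{1+i\gamma},\qquad
M=(1+\varepsilon)\partial_t+D,
\end{equation*}
with a constant $\varepsilon\ge0$. The matrices $B(\xi)$ and $M(\xi)$ result
from $\partial_t\to i\xi$ and $D\to I-e^{-i\xi T}P$. We show that the target is
selected whenever Eq.~\eqref{window} holds and
\begin{align}
Q(\xi,v)&\equiv\Re\langle[B(\xi)-\rho]v,M(\xi)v\rangle\nonumber\\
&\ge\delta\,(\xi^2\|v\|^2+\|v_\perp\|^2)
\label{freq}
\end{align}
for some $\delta>0$ and all $\xi\in\mathbb R$, $v\in\mathbb C^N$.

Let $u$ and $\dot u$ be square integrable on $\mathbb R$, and put
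$U(t)=\frac14\sum_j\pi_j|u_j(t)|^4$. Convexity of $|z|^4$ and
$\sum_j\pi_jp_{jn}=\pi_n$ give
\begin{equation*}
\Re\langle|u|^2u,Mu\rangle\ge(1+\varepsilon)\dot U+U(t)-U(t-T).
\end{equation*}
The right-hand side integrates to zero. With the residual
$E=(B-\rho)u+|u|^2u$, Plancherel's theorem and Eq.~\eqref{freq} therefore imply
\begin{equation}
\delta\int(\|\dot u\|^2+\|u_\perp\|^2)\,dt\le\Re\int\langle E,Mu\rangle\,dt.
\label{energy}
\end{equation}

Every solution $w$ is bounded, because
$d|w_j|/dt\le(\rho+2-|w_j|^2)|w_j|$ whenever $|w_j|$ attains the running
maximum over all nodes. Hence $\dot w$ is bounded, and it is uniformly
continuous for $t\ge T$. Let $u$ be $w$ times a smooth cutoff of bounded slope
that equals $1$ on $[1,t_1]$ and vanishes outside $[0,t_1+1]$. Then $E$ is
supported in two intervals of length $1+T$, so the right-hand side of
Eq.~\eqref{energy} is bounded independently of $t_1$. Thus $\dot w$ and
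$w_\perp$ are square integrable and, by uniform continuity, tend to zero. It
follows that $Dw\to0$ and $(\rho-|w|^2)w\to0$. The limit set is connected, so
it is either $\{0\}$ or part of the target circle. In the second case local
stability gives exponential convergence. The same holds in the first case,
because $0$ is hyperbolic: by Eq.~\eqref{freq}, a kernel vector of
$B(\xi)-\rho$ requires $\xi=0$ and $v\in\mathbb C\one$, whereas $B(0)\one=0$.
This proves (a). It also shows that $Z$, the complement of an open basin, is
closed.

For (b), observe that there is no orbit homoclinic to $0$. Such an orbit would
decay exponentially in both time directions, and Eq.~\eqref{energy} with $E=0$
would make it constant. Now fix a small ball about $0$ in history space.
Solutions starting in $Z$ sufficiently close to $0$ cannot leave this ball.
Otherwise, we take a sequence of such solutions with initial data tending to
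$0$ and shift their first exit times to $t=0$. By the Arzel\`a-Ascoli theorem,
a subsequence converges to a nonzero solution that stays in the ball for
$t\le0$, and therefore lies on the unstable manifold. It also lies in the
closed set $Z$, so it is homoclinic, a contradiction.

Near $0$, the set $Z$ thus coincides with the local stable manifold
\cite{HAL93}. This manifold and the time-$t$ maps are real analytic, since they
are obtained from the implicit function theorem with a polynomial nonlinearity.
Consequently $Z$ is, near each of its points, the zero set of a real analytic
map. On a line, the accumulation points of $Z$ then form a set that is both
open and closed. If the line contains a target history, this set is empty,
which proves (b).

Condition \eqref{freq} persists under small changes of $\rho$, $\gamma$, and
$\Phi$. Indeed, $\|D(\xi)v\|\le T|\xi|\|v\|+2\|v_\perp\|$ and
$0\le\Re\langle v,M(\xi)v\rangle\le\frac12T^2\xi^2\|v\|^2+2\|v_\perp\|^2$, so
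$Q$ changes by a small multiple of $\xi^2\|v\|^2+\|v_\perp\|^2$. Condition
\eqref{window} is strict at $\Phi=0$ and persists as well.

The form $Q$ splits along $\mathbb C\one\oplus\one^\perp$ and grows like
$\xi^2$ for large $|\xi|$. By compactness, Eq.~\eqref{freq} therefore follows
once we know that
\begin{subequations}\label{check}
\begin{align}
Q(\xi,v)&>0&&\text{for } 0\ne v\perp\one,\label{checka}\\
Q(\xi,\one)&>0&&\text{for } |\xi|T\ge\pi,\label{checkb}\\
Q(\xi,\one)&\ge\delta'\xi^2&&\text{for } |\xi|T\le\pi,\label{checkc}
\end{align}
\end{subequations}
with some $\delta'>0$.

Now let $\gamma=\Phi=0$. The decisive fact is that one value of $\varepsilon$
works for all network modes at once, all the way up to $\rho_*$. We first note
that
\begin{equation}
\rho_*\le\min(2,\,1+1/T).
\label{apriori}
\end{equation}
To see this, take $\nu=Re^{iq}\in\Sigma$ with $q\in[0,\pi]$, which is possible
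since $P$ is real. Let $\psi$ be the first root in $[0,\pi]$ of
$\psi+TR\sin\psi=q$. Then $1-R\cos\psi$ is critical, with $\xi=R\sin\psi$, and
$1+TR\cos\psi\ge0$ at a first root. This gives Eq.~\eqref{apriori}.

For $-1\le\rho<\rho_*$ we introduce
\begin{align*}
G&=i\xi+1-\rho-\nu e^{-i\xi T},\\
H&=1+T(i\xi+1-\rho),\qquad F(\nu,\xi)=\Re(\bar HG).
\end{align*}
By Eq.~\eqref{apriori}, $H_0=\Re H$ is positive. We claim that $F>0$ on the set
\begin{equation*}
S=(\Sigma\times\mathbb R)\cup\{(1,\xi):|\xi|T\ge\pi\}.
\end{equation*}
On $S$ we have $G\ne0$. For $\rho>0$ this is the definition of $\rho_*$, and
for $\rho\le0$ it follows from $|\nu|\le1$ and $1\notin\Sigma$. The bound
$F\ge-\rho H_0+T(\xi^2-|\xi|)$ proves the claim at $\rho=-1$ and confines all
zeros of $F$ to a compact set. If the claim were false, there would thus be a
first $\rho<\rho_*$ with $\min_SF=0$. The minimum is not attained at
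$(1,\pm\pi/T)$, where $F=H_0(2-\rho)+T\xi^2>0$. At the minimum we therefore
have $F=\partial_\xi F=0$. The equation $F=0$ means that $G=i\sigma H$ with
real $\sigma$. Using $\partial_\xi G=i(H-TG)$, we find
\begin{equation*}
0=\partial_\xi F=T\Im(G+\bar HG)=T\sigma(H_0+|H|^2).
\end{equation*}
Hence $G=0$, a contradiction, and the claim follows.

For $0<\rho<\rho_*$ we choose
\begin{equation}
\varepsilon=\frac{\rho T}{1+T(1-\rho)},
\end{equation}
which makes $M(\xi)=B(\xi)-\rho+\rho H/H_0$. For unit vectors $v$ this yields
\begin{equation}
Q=\|[B(\xi)-\rho]v\|^2+\frac{\rho}{H_0}F(\langle Pv,v\rangle,\xi).
\end{equation}
The function $F$ is affine in $\nu$, and $\langle Pv,v\rangle$ lies in the
convex hull of $\Sigma$ for $v\perp\one$. The claim thus gives
Eqs.~\eqref{checka} and \eqref{checkb}. For $|\xi|T\le\pi$, the number
$\ell=i\xi+1-e^{-i\xi T}$ satisfies
\begin{equation}
\xi\Im\ell\ge0,\qquad|\ell|^2\ge\xi^2+2\Re\ell,
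\label{low}
\end{equation}
because $\xi\sin\xi T\ge0$. Since $\rho<2$, we obtain
$Q(\xi,\one)=|\ell|^2+\varepsilon\xi\Im\ell-\rho\Re\ell\ge\xi^2$. This is
Eq.~\eqref{checkc}, and selection below $\rho_*$ is proved.

To prove sharpness, let $P$ be normal and let $\rho>\rho_*$ be noncritical.
Denote by $d$ the number of roots of $\det(\Lambda+1-\rho-e^{-\Lambda T}P)$
with $\Re\Lambda>0$, counted with multiplicity. The eigenvalue $\nu=1$
contributes a positive real root for every $\rho>0$. As long as $\rho<1+1/T$,
imaginary roots cross to the right, since $d\Lambda/d\rho=1/H$, and one crosses
at $\rho_*$. If $\rho\ge1+1/T$, each $\nu\in\Sigma$ contributes the root
$\rho-1+W_0(\nu Te^{(1-\rho)T})/T$, because the principal Lambert function
obeys $\Re W_0\ge-1$ \cite{COR96} and no root is imaginary. In either case
$d\ge2$.

We now count rotating waves by an equivariant degree argument \cite{IZE03}.
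For $\|v\|=1$, $s\in[0,2\rho]$, $\xi\in[-2,2]$, and a homotopy parameter
$\alpha\in[0,1]$, consider
\begin{align*}
\mathcal F_\alpha={}&[i\xi+1-\rho+s\alpha+s(1-\alpha)|v|^2]v\\
&-e^{-(i\xi+\alpha s)T}Pv.
\end{align*}
The zeros of $\mathcal F_0$ are the waves $w=\sqrt s\,ve^{i\xi t}$. Modulo the
phase of $v$, the map $\mathcal F_\alpha$ is a section of a complex bundle of
rank $N$ over the $2N$-dimensional manifold
$\mathbb{CP}^{N-1}\times[0,2\rho]\times[-2,2]$. It has no zeros with $s=0$,
since $\rho$ is noncritical. At any zero, the scalar product with $v$ gives
$|\xi|\le1$ and, using $\sum_j\pi_j|v_j|^4\ge1$, also $s\le\rho$. No zero
reaches the boundary, so the signed number of zeros is independent of $\alpha$.

At $\alpha=1$, the equation is the linear eigenvalue problem for
$\Lambda=s+i\xi$. After a small generic complex perturbation of $P$, it has $d$
nondegenerate zeros. They are holomorphic in local coordinates, so each counts
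$+1$. At $\alpha=0$, the target is a nondegenerate zero. Indeed, for a
perturbation $u+iu'$ of $\sqrt s\,v$ and a frequency perturbation $\xi'$, the
linearized equations are
\begin{equation*}
(2\rho+I-P)u=0,\quad(I-P)u'+\xi'(1+T)\sqrt\rho\,\one=0.
\end{equation*}
They force $u=0$, $\xi'=0$, and $u'\in\mathbb R\one$, which is the phase
direction. The target therefore counts $\pm1$. As $d\ge2$, a second wave
exists, and the proof of the main result is complete.

The threshold is easily evaluated. Consider first (i) undirected networks, with
second largest eigenvalue $\nu_2$ of $P$. Equation~\eqref{critical} requires
$\xi=-\nu\sin\xi T$. For $T\le1$ this forces $\xi=0$, so the target is selected
if
\begin{equation}
r^2<\kappa(1-\nu_2)\qquad(\kappa\tau\le1).
\end{equation}
In this range the delay does not lower the threshold at all. For $T\to\infty$
on a nonbipartite network, the threshold is set by $\nu=1$, through the first
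root of $\psi+T\sin\psi=2\pi$. Then $\kappa\rho_*\sim2\pi^2/(\kappa\tau^2)$,
so stronger coupling eventually narrows the range of selected amplitudes.

For (ii) the unidirectional ring, the eigenvalues are the $N$th roots of unity,
and Eq.~\eqref{critical} gives $\rho_*=1-\cos\psi_1$. Here $\psi_1$ is the
smallest positive root of
\begin{equation}
\psi_1+\kappa\tau\sin\psi_1=2\pi/N.
\label{kepler}
\end{equation}
By Eq.~\eqref{target}, the tuned in-phase, cluster, or splay state is selected
if
\begin{equation}
\kappa(\cos\beta-1)<\lambda<\kappa(\cos\beta-\cos\psi_1).
\end{equation}
Below this interval the target does not exist. Everywhere above it there are
explicit competitors $w_j=\sqrt{\rho'}\,e^{i(t\sin\psi+jq)}$, where
$q\in(2\pi/N)\mathbb Z$, $\psi+T\sin\psi=q$, and $\rho'=\rho-1+\cos\psi>0$.

Each competitor is itself a state of the form \eqref{target}, with $(\rho,\Phi)$
replaced by $(\rho',\psi)$, so Eq.~\eqref{window} applies to it. Take the
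parameters of Fig.~3(b)--(e) in Ref.~\cite{CHO10}, namely $N=4$, $K=3$,
$\tau=3\pi$, $\lambda=0.1$, and $\gamma=0$, with identical frequencies. Every
tuned phase has $\rho\ge1/30$. The other three patterns, $q=\pm\pi/2$ and
$q=\pi$, have solutions with $|\sin\psi|\le1/9$ and $\cos\psi>0.99$. Hence
$\rho'\cos\psi>0.02>\sin^2\psi$, and all three are stable. At these parameters
the final pattern depends on the initial history as well as on $\beta$.

Finally, we allow arbitrary shear. \emph{For $\Phi=0$, on every network, the
target is selected if}
\begin{equation}
r^2(1+\gamma^2)(1+\kappa\tau)^2<\kappa g.
\label{shear}
\end{equation}
For balanced networks and $\tau=\gamma=0$, this inequality becomes the
condition of Ref.~\cite{POU26}. Its constant cannot be increased, since
Eq.~\eqref{kepler} gives $\rho_*(1+T)^2/g\to1$ on long rings, for every fixed
$T$.

For the proof we take $\varepsilon=0$, so that $B=M/(1+i\gamma)$, and put
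$c_0=g/(1+T)^2<2$. Let $v$ be $\one$ or a unit vector in $\one^\perp$. Set
$\nu=\langle Pv,v\rangle$, $\zeta=\nu e^{-i\xi T}$,
$\ell=\langle M(\xi)v,v\rangle=i\xi+1-\zeta$, and $x=\Re\ell\ge0$. We claim
that $|\ell|^2\ge c_0x$. If not, then $0<x<c_0$, and
\begin{align*}
|\xi|&\le|\Im\zeta|+|\Im\ell|\\
&\le\sqrt{x(2-x)}+\sqrt{(c_0-x)x}\le\sqrt{2c_0}
\end{align*}
by $|\zeta|\le1$ and the Cauchy-Schwarz inequality. For $v=\one$ this implies
$|\xi|T<2$, and Eq.~\eqref{low} gives $|\ell|^2\ge2x$, a contradiction. For
$v\perp\one$, choose unit vectors $e_1,e_2$ with
$\langle e_1,e_2\rangle=\nu$. The triangle inequality through the point
$e^{-i\xi T}e_1$ gives
\begin{equation*}
\sqrt{2g}\le\|e_1-e_2\|\le T|\xi|+\sqrt{2x}<(1+T)\sqrt{2c_0},
\end{equation*}
which contradicts the definition of $c_0$. The claim implies
\begin{equation*}
Q=\frac{\|M(\xi)v\|^2}{1+\gamma^2}-\rho x
\ge\Big(\frac1{1+\gamma^2}-\frac\rho{c_0}\Big)|\ell|^2,
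\end{equation*}
and the bracket is positive by Eq.~\eqref{shear}. Moreover, $\ell=0$ requires
$\xi=0$ and $\nu=1$. Together with Eq.~\eqref{low}, this establishes
Eqs.~\eqref{check}, and the target is selected.

In conclusion, the coupling phase controls synchrony globally in an explicit
parameter range, and locally, for all topologies and delays, exactly in the
window \eqref{window}. For normal networks without shear, the tuned state
attracts every solution that does not die out, up to the point where the rest
state acquires a second marginal mode. Two questions remain open. With shear,
with a detuned phase, or for nonnormal coupling, our global conditions are only
sufficient. Also, the wave that appears beyond $\rho_*$ may be unstable, so the
basin of the target may stay dense somewhat past the point where (a) fails.

\end{document}
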